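# On the geometric part of the stable twisted trace formula

Claude

*Autonomous unpublished manuscript*

**Introduction**

The main theorem of Moeglin and Waldspurger's article [VI], Theorem 5.10 there, writes the geometric part of the twisted trace formula as a sum of geometric parts of stable trace formulas. What [VI] proves is that this identity follows from four other theorems, two local and two global. Those are established later in the same series, using the weighted fundamental lemma (see [CL] and the preprint [HD]). We give a shorter proof of the same implication, for the same spaces and test functions. The four theorems are hypotheses here, as they are in [VI].

The plan is due to Arthur ([A1] sections 9 and 10, [A3]). One exchanges the sum over endoscopic data with the sum over Levi subgroups, identifies the relevant terms, and shows that the others cancel. The cancellation is the long step. In [VI] 6.6–6.10 it rests on a calculation with four maximal tori, completed by calculations taken from [II]. It also splits into two cases, each with its own criterion for relevance.

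Section 1 recalls the definitions and states the theorem. Measures are normalized by coroot lattices, which removes the coefficients from the stable splitting and descent formulas. Section 2 contains the new argument. A rational point of an endoscopic Levi space serves as base point for transfer factors, even though it need not be a norm. Its failure to be a norm is a single class in the $H^2$ of a complex of tori. Local duality turns this class into a symmetry that multiplies the transfer factors by a constant other than $1$. This treats both cases at once and uses neither criterion. Section 3 treats the relevant terms. Section 4 exchanges the sums by counting orbits, proves the cancellation, and concludes.

Several ideas are borrowed. Cancellation by equivalences of endoscopic data, the insertion of a rational point, and the limit argument at a real place come from [A3] and [VI] 6.9–6.10. Paragraphs 3.2 and 3.3 condense [VI] 1.14 and 5.3. Obstruction classes of this kind go back to [KS] and [Lab], and lifting the endoscopic element to fix a transfer factor is in the spirit of [Ka].

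From [VI] we take the constructions needed to state the theorem, with the fact that they are well defined. The other results we quote are recalled where they are needed. We prove the cancellation only for distributions supported over rational classes. This is less than [VI] 6.6, but it is all that the theorem requires.

## 1. The definitions

### 1.1 Levis and endoscopic data

Let $F$ be a number field, with Galois group $\Gamma$ and decomposition groups $\Gamma_v$. Let $(KG,K\tilde G,\mathbf a)$ be a $K$-triple and $V\supset V_{ram}$ a finite set of places. We omit the letter $K$, tildes in indices, and spaces of Haar measures. The components of a $K$-space are the twists of one of them, by cocycles in $G_{SC}$, that have a rational point. By the Hasse principle, global components correspond to families of local ones ([Lab] 1.6.9, 1.6.10).

Fix a pinning of $\hat G$ with torus $\hat T$, stable under $\Gamma$ and $\hat\theta$, and put $\hat T'=\hat T^{\hat\theta,0}$. A *Levi* $M$ is understood on the dual side. It is a $\hat G$-conjugate of $({}^LM,\hat M\hat\theta)$, with $\hat M$ standard and stable under $\Gamma$ and $\hat\theta$. It need not come from a Levi space of $\tilde G$. Let $W(M)$ be its normalizer in $\hat G$ modulo $\hat M$, and put
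$$D_M=(Z(\hat M)/Z(\hat G))^{\Gamma,\hat\theta},\qquad \mathfrak d_M=\mathrm{Lie}\,D_M .$$
The group $D_M$ is a torus, because $\Gamma$ and $\hat\theta$ permute a basis of the characters of $Z(\hat M)/Z(\hat G)$. The same notation is used over $F_v$.

Let $\mathcal E(M)$ be the set of classes of elliptic endoscopic data $\mathbf M'=(M',\mathcal M',\zeta\hat\theta)$ of $M$ that are unramified outside $V$ and have $\tilde M'(F)\neq\emptyset$. By [A4] Lemma 2,

(1) the map $\ker^1(F,Z(\hat G))\to\ker^1(F,Z(\hat M))$ is bijective.

We can therefore choose $\zeta\in\hat T$ so that the cocycle of $\mathbf M'$ has values in $Z(\hat G)$ and class $\mathbf a$. Each $s\in D_M$ then gives a datum $\mathbf G'(s)$, with element $s\zeta\hat\theta$ and group $\hat G'(s)\mathcal M'$. We write $f^s$ for the transfer of $f$ to it. A constant term is denoted by the same letter as the function. Transfers to non-relevant data, and terms indexed by non-elliptic data, are zero by convention.

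A Levi space $R'$ of $M'_v$ is an elliptic datum for a local Levi $R$, the centralizer of $Z(\hat R')^{\Gamma_v,0}$ ([I] 3.4). For $R'=M'_v$ we call this Levi $M^v$. The Levi spaces of $G'(s)_v$ containing $R'$ are the $L'(s)$, for those $L\supset R$ in which $\mathbf L'(s)$ is elliptic.

A *pair* is a couple $(\delta,\gamma)$ of corresponding strongly regular elements, with $\gamma$ in some component of $\tilde G(F_v)$. We call $\mathbf M'$ *relevant* if $M$ comes from a Levi space for which $\mathbf M'$ is relevant.

**Lemma.** *If $\mathbf M'$ is not relevant, there is a place $v_0\in V$, finite or real, at which no pair has $\delta\in\tilde M'(F_{v_0})$.*

Proof. Such pairs exist at complex places and outside $V$. Given one, the roots of a parabolic with Levi $M$ form a Galois-stable and $\theta$-stable set of roots for the torus of $\gamma$. They define a parabolic space whose Levi component contains $\gamma$. Suppose this happens at every place, and take the global component with these localizations. Its variety of parabolic subgroups of that type has points everywhere locally. It thus has an $F$-point, by Harder's Hasse principle ([Ha] Satz 4.3.3). So $\mathbf M'$ is relevant. $\square$

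### 1.2 Auxiliary data

Functions on $\mathbf G'$ live on an auxiliary space $\tilde G'_1$. It is attached to an extension $G'_1$ of $G'$ by a central induced torus $C_1$ and to an embedding $\hat\xi_1:\mathcal G'\to{}^LG'_1$. Let $g_w\in\mathcal G'$ lie over an element $w$ of the Weil group and preserve a pinning of $\hat G'$. Write $\hat\xi_1(g_w)=(\varphi_1(w),w)$.

Two sets of auxiliary data are glued by $f_2(\delta_2)=\tilde\lambda(\delta_{12})f_1(\delta_1)$, where $\delta_{12}=(\delta_1,\delta_2)$ lies in the fibre product. The function $\tilde\lambda$ transforms by the character $\lambda$ attached to the central cocycle $(\varphi_1,\varphi_2^{-1})$. Weighted orbital integrals and their stable versions are compatible with gluing.

For $v\notin V$, the function $\tilde\lambda_v$ is $1$ on the hyperspecial subspaces. The normalized unramified transfer factors restrict to those of Levi spaces and satisfy $\Delta_{2,v}=\tilde\lambda_v\Delta_{1,v}$ ([I] 6.3). Over $F_V$, the gluing is normalized by
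$$(1)\qquad \tilde\lambda_V(\epsilon_{12})\prod_{v\notin V}\tilde\lambda_v(\epsilon_{12})=1\quad\text{for rational }\epsilon_{12}.$$
This applies to $\mathbf M'$, relevant or not. Each $\mathbf G'(s)$ has its own auxiliary data, and a distribution on $\mathbf M'$ is carried to them by (1). In the products over $V$ below, only the product is canonical.

### 1.3 Measures

For $M\subset L$ we have $\mathcal A_M^L=X^*(D_M/D_L)\otimes\mathbb R$. We give this lattice covolume $1$. We do so in every space, local or global, using the lattices of that space. This has three effects.

- Arthur's Jacobian $d$ becomes the index of a map of lattices, that is, the degree of the dual isogeny.
- The stable coefficient $e$ is by definition $d$ divided by this degree. It becomes $1$ whenever it is non-zero.
- The number $i_{M'}(G,G'(s))$ is by definition the inverse of the degree of $D_M\to Z(\hat M')^\Gamma/Z(\hat G'(s))^\Gamma$. It is thus the ratio of the measure for $G'(s)$ to the measure for $G$.

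Our $S_{M'}^{G'(s)}$ is therefore the term written $i_{M'}(G,G'(s))S_{M'}^{G'(s)}$ in [II], [V] and [VI].

### 1.4 Review of weighted orbital integrals

A distribution is *supported over* a class if the semisimple parts of its support lie in that class. At archimedean places, distributions are either in the space $D_{tr-orb}$ of [V] or of equisingular support. The letter $B$ denotes a system of functions as in [II] 1.9. The usual integrals correspond to $B=1$, and the endoscopic spaces of $\tilde G$ carry a particular system $B^G$.

Given local Levis $M^v\subset M$, let $\mathcal L$ be the set of families $L_V=(L_v)_{v\in V}$, with $L_v\supset M^v$, such that
$$D_M\to\prod_{v\in V}D_{M^v}/D_{L_v}$$
is an isogeny. Let $\deg L_V$ be its degree. Suppose that $\gamma$ is induced from distributions $\gamma_v$ on the $M^v$. Arthur's splitting and descent formulas ([A2] I, sections 7–9; [II] 1.7; [V] 2.4) give
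$$(1)\qquad I_M^G(\gamma,f)=\sum_{L_V\in\mathcal L}\deg L_V\prod_{v\in V} I_{M^v}^{L_v}(\gamma_v,f_v).$$

For the rest of this paragraph, the spaces are quasi-split with inner torsion. The stable integrals are defined, locally and globally, by the recursion
$$(2)\qquad I_M^G(\delta,B,f)=\sum_{s\in D_M}S_M^{G'(s)}(\delta,B,f^s).$$
The local ones are stable ([III] 2.8; [V] 1.5 and section 4) and have the following properties.

(3) Let $N\subset R\subset L$, and let $\tau$ be induced to $R$ from a stable distribution $\beta$ on $N$, of regular support if $v$ is real. Then $S_R^L(\tau,B,f)=\sum_J S_N^J(\beta,B,f)$. The sum is over the $J$ between $N$ and $L$ such that $D_R/D_L\to D_N/D_J$ is an isogeny ([II] 1.14(ii), [V] 1.6(ii)).

(4) Let $v$ be real and let $\mathcal O$ be an $L$-equisingular stable class of $R$. Given $f$, there is a test function $h$ on $\tilde R(F_v)$ with $S_R^L(\tau,B,f)=\tau(h)$ in two cases: when $\tau$ is stable and supported over $\mathcal O$, and when $\tau$ is a regular stable orbital integral near $\mathcal O$ ([V] 1.4).

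(5) Let $v$ be real and let $\delta$ be stable on $M$, supported over $\mathcal O$. For generic $Y\in\mathcal A_M$,
$$S_M^L(\delta,B,f)=\lim_{n\to\infty}\sum_{M\subset R\subset L}S_R^L(\delta_n^R,B,f).$$
Here $\delta_n^R$ depends neither on $L$ nor on $f$. It is the translate by $\exp(Y_R/n)$ of a distribution induced from a stable distribution on $M$ supported over $\mathcal O$. Its support is $L$-equisingular ([V] 6.3).

### 1.5 The main theorem

The distributions $A^M(\mathcal O)$ are the coefficients of Arthur's fine expansion
$$(1)\qquad I^G_{geom}(f,\omega)=\sum_M|W(M)|^{-1}\sum_{\mathcal O}I_M^G(A^M(\mathcal O),f).$$
Here $M$ runs over the classes of Levi spaces and $\mathcal O$ over the semisimple stable classes in $\tilde M(F_V)$. Each $A^M(\mathcal O)$ is a combination of orbital integrals at rational points. The stable analogue is
$$(2)\qquad S^{\mathbf G'}_{geom}(f')=\sum_{M'}|W(M')|^{-1}\,i_{M'}(G,G')^{-1}\sum_{\mathcal O'}S_{M'}^{G'}(SA^{M'}(\mathcal O'),f').$$
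The terms of these sums are independent of the measure on $\mathcal A_M$ or $\mathcal A_{M'}$, provided the integral and the coefficient use the same one. We give $\mathcal A_M$ the measure that induces the one of 1.3 on $\mathcal A_M^G$. We compute $SA^{M'}$ with the measure transported from $\mathcal A_M$, which accounts for the factor $i_{M'}(G,G')^{-1}$.

Write $\#A=|\pi_0(A)|$. Put $j(G)=|\det(1-\theta\mid\mathcal A_G/\mathcal A_{\tilde G})|$ and $\tau(G)=\#Z(\hat G)^\Gamma/|\ker^1(F,Z(\hat G))|$. Then
$$i(G,G')=\frac{\iota(G,G')}{\#\mathrm{Aut}(\mathbf G')},\qquad \iota(G,G')=\frac{\#(Z(\hat G)^{\Gamma,0}\cap\hat T')\,\tau(G)}{j(G)\,\tau(G')}.$$

The hypotheses are those of [VI] 6.11.

**(H1)** Over $F_v$, for $\mathbf R'$ elliptic and relevant in a Levi space $R\subset L$, and for $\delta$ stable on $\mathbf R'$,
$$I_R^L(\mathrm{transfer}(\delta),f)=\sum_{s\in D_R/D_L}S_{R'}^{L'(s)}(\delta,B^G,f^s).$$
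This is [II] Theorem 1.16, together with [V] Theorem 1.10 in the form derived from it in [V] section 5.

**(H2)** The $SA^{M'}(\mathcal O')$ are stable, and depend on the hyperspecial subspaces only up to conjugation by the adjoint group ([VI] Theorem 5.2).

**(H3)** Summing over relevant data, one has ([VI] Theorem 5.4)
$$A^M(\mathcal O)=\sum_{\mathbf M'}i(M,M')\sum_{\mathcal O'\mapsto\mathcal O}\mathrm{transfer}(SA^{M'}(\mathcal O')).$$

For a quasi-split space with inner torsion, (H3) is the definition of $SA^M$. For such a space (H1) is known, with any $B$ on both sides ([III] 2.9; [V] 1.13 and section 4).

**Theorem.** *Assume (H1), (H2) and (H3). For every test function $f$ on $K\tilde G(F_V)$,*
$$I^{G}_{geom}(f,\omega)=\sum_{\mathbf G'}i(G,G')\,S^{\mathbf G'}_{geom}(f^{\mathbf G'}),$$
*where $\mathbf G'$ runs over the classes of elliptic relevant data unramified outside $V$.*

## 2. Transfer factors

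### 2.1 Frames

We use complexes of tori $\mathcal C=[U\to S]$ in degrees $0$ and $1$, with duals $\hat{\mathcal C}=[\hat S\xrightarrow{\partial}\hat U]$. A $1$-cocycle of the Weil group in $\hat{\mathcal C}$ consists of a cocycle in $\hat S$ and an element of $\hat U$. The coboundary of $\rho\in\hat S$ is $d\rho=(w(\rho)/\rho,\partial\rho)$. The pairing of $H^1(F_v,\mathcal C)$ with $H^1(W_{F_v},\hat{\mathcal C})$ has the following properties ([KS] Lemma A.3.B and Appendix C, with the signs of [KS2]).

(a) It is functorial, and it is the Langlands pairing when $U=1$.

(b) It yields every continuous character of $H^1(F_v,\mathcal C)$. The classes giving the trivial character are those of $(1,e^X)$, for $X\in\mathrm{Lie}(\hat U)^{\Gamma_v}$.

(c) Over $F$ there is a pairing $\langle\,,\rangle_{\mathbb A/F}$ on $H^1(\mathbb A/F,\mathcal C)$. On an adelic cocycle it is the product of the local pairings, almost all of which are $1$.

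Work over $F_v$. Fix a complex $\mathcal C_0=[U_0\to S_0]$, a $2$-cocycle $c$ in $\mathcal C_0$, and a $1$-cocycle $y_0$ in $\hat{\mathcal C}_0$. A *frame* $\mathfrak a=(\mathcal C,x,y)$ consists of

- a complex of tori $\mathcal C\supset\mathcal C_0$;
- a $1$-cochain $x$ in $\mathcal C$ with $dx=c$;
- a $1$-cocycle $y$ in $\hat{\mathcal C}$ whose image in $\hat{\mathcal C}_0$ is $y_0$.

The image $\bar x$ of $x$ in $\mathcal Q=\mathcal C/\mathcal C_0$ is a cocycle.

The *amalgam* of two frames is the quotient of $\mathcal C\times\mathcal C'$ by the antidiagonal $\mathcal C_0$. Its dual is $\hat{\mathcal C}\times_{\hat{\mathcal C}_0}\hat{\mathcal C}'$, and $(x,x'^{-1})$ is a cocycle in it. We put
$$[\mathfrak a:\mathfrak a']=\langle(x,x'^{-1}),(y,y')\rangle .$$
Functoriality gives three rules.

(1) $[\mathfrak a:\mathfrak a'][\mathfrak a':\mathfrak a'']=[\mathfrak a:\mathfrak a'']$.

(2) $[\mathfrak a:\mathfrak a']=1$ if some map $\mathcal C\to\mathcal C'$, equal to the identity on $\mathcal C_0$, sends $x$ to $x'$ and pulls $y'$ back to $y$.

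(3) $[(\mathcal C,x,yq):(\mathcal C,x,y)]=\langle\bar x,q\rangle$ for any cocycle $q$ in $\hat{\mathcal Q}$.

For (1), compute in the amalgam of all three frames. For (2), the map from the amalgam to $\mathcal C'$ kills $(x,x'^{-1})$ and pulls $y'$ back to $(y,y')$. For (3), write $(yq,y)=(y,y)(q,1)$.

### 2.2 Loops

A *loop* is a couple $\ell=(X,\rho)\in\mathrm{Lie}(\hat U_0)^{\Gamma_v}\times\hat S_0^{\Gamma_v}$ with $e^X=\partial\rho$. Given a frame, choose lifts $\dot X\in\mathrm{Lie}(\hat U)^{\Gamma_v}$ and $\dot\rho\in\hat S$. The cocycle
$$(1)\qquad q=d\dot\rho\cdot(1,e^{-\dot X})$$
has trivial image in $\hat{\mathcal C}_0$, so it is a cocycle in $\hat{\mathcal Q}$. Put $\chi(\ell)=\langle\bar x,q\rangle$.

**Lemma.** *The number $\chi(\ell)$ depends neither on the lifts nor on the frame. If a frame exists and the class of $c$ in $H^2(F_v,\mathcal C_0)$ is non-zero, then $\chi(\ell)\ne1$ for some loop.*

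Proof. Let $q$ and $q'$ come from two choices. Then $(q,q')$ has the form (1) for the amalgam. By (b) it pairs trivially with $(x,x'^{-1})$, which means that $\langle\bar x,q\rangle=\langle\bar x',q'\rangle$.

The connecting map sends $\bar x$ to the class of $c$. If this class is non-zero, $\bar x$ lies outside the image of $H^1(F_v,\mathcal C)$. That image is open, because $S(F_v)\to(S/S_0)(F_v)$ is open. By (b), some cocycle $q$ in $\hat{\mathcal Q}$ is trivial on the image but not on $\bar x$. By (b) applied to $\mathcal C$, it has the form (1) for some $\dot X$ and $\dot\rho$. Since its image in $\hat{\mathcal C}_0$ is trivial, the images of $\dot X$ and $\dot\rho$ form a loop. $\square$

The definition also shows that

(2) $\chi(X-\partial Z,\rho e^{-Z})=\chi(X,\rho)$ for $Z\in\mathrm{Lie}(\hat S_0)^{\Gamma_v}$.

### 2.3 Review of transfer factors

We recall the definition of [I] 2.2, for $\mathbf G'=\mathbf G'(s)$. Fix a pinning of $G$ over $\bar F$, with torus $T^*$, and an element $\mathbf e\in\tilde G(\bar F)$ preserving it. Choose $u(\sigma)\in G_{SC}(\bar F)$ so that $\sigma^*=\mathrm{ad}\,u(\sigma)\circ\sigma$ preserves the pinning, and write $\sigma^*(\mathbf e)=z(\sigma)^{-1}\mathbf e$. For the twist of $\tilde G$ by a cocycle $\nabla$, we replace $u$ by $u\nabla^{-1}$. This changes neither $du$ nor $z$. Let $\mathbf e'$ be the image of $\mathbf e$ in $\tilde G'(\bar F)$ and $\mathbf e'_1$ a lift, with $\sigma(\mathbf e'_1)=z_1(\sigma)^{-1}\mathbf e'_1$.

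Let $T'$ be a maximal torus of $G'$, admissibly identified with $T^*/(1-\theta)T^*$. Its Galois action lifts to an action $\sigma_T=\omega_T(\sigma)\sigma^*$ on $T^*$, and we call the resulting torus $T$. Put
$$\mathfrak T=T'_1\times_{T'}T,\qquad \mathcal C_T=[T_{sc}\xrightarrow{1-\theta}\mathfrak T].$$
This complex contains $\mathcal Z=[Z(G_{SC})\to\mathfrak Z]$, where $\mathfrak Z$ is the inverse image of $Z(G)$. A choice of $a$-data lifts $\omega_T$ to a $\sigma^*$-cocycle $n_T$ in $G_{SC}^\theta$.

Let $p=(\delta_1,\gamma)$ be a pair with torus $T'$, with $\delta$ lifted to $\tilde G'_1$. Write $\delta_1=\mu_1\mathbf e'_1$ and $g\gamma g^{-1}=\nu\mathbf e$, with $g\in G_{SC}$ and $(\mu_1,\nu)\in\mathfrak T$. The cochain
$$x_p=\big(n_T(\sigma)u(\sigma)\sigma(g)g^{-1},\ (\mu_1,\nu)\big)$$
has coboundary $(du,(z_1,z)^{-1})$, which lies in $\mathcal Z$.

On the dual side, $\chi$-data give the cochains of [LS] 2.6, namely $a_T$ for $\hat G^{\hat\theta,0}$ and $b_T$ for $\hat G'$. Both come from the simply connected covers. Put
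$$t_T(w)=(a_T(w),w)\,(b_T(w)g_w)^{-1}\in\hat T,\qquad \hat V_T=(\varphi_1,t_T)\in\hat{\mathfrak T}=(\hat T'_1\times\hat T)/\hat T'.$$
Lift the image of $g_w$ in $\hat G_{AD}\rtimes W$ to $\hat G_{SC}\rtimes W$, independently of $T$. The same formula then defines $t_{T,sc}\in\hat T_{sc}$.

For two tori, let $\mathcal C(T,\underline T)$ be the quotient of $\mathcal C_T\times\mathcal C_{\underline T}$ by the antidiagonal $\mathcal Z$. Its dual has terms
$$\hat S=\{(t,\underline t,t_{sc}):\ t/\underline t\text{ is the image of }t_{sc}\},\qquad \hat U=(\hat T_{sc}\times\hat{\underline T}_{sc})/\mathrm{diag}\,Z(\hat G_{SC}).$$
If $\varsigma\in\hat T_{sc}$ lifts $s\zeta_{ad}$, this dual carries the cocycle
$$y(T,\underline T)=\big((\hat V_T,\hat V_{\underline T},t_{T,sc}/t_{\underline T,sc}),\ (\varsigma,\varsigma)\big).$$
No element of $\tilde G$ enters here. So $y(T,\underline T)$ is defined for any two maximal tori of $G'$, over $F_v$ or over $F$. Writing $\Delta^\circ=\Delta/\Delta_{II}$, local transfer factors are characterized by
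$$(1)\qquad \Delta^\circ(p)/\Delta^\circ(\underline p)=\langle(x_p,x_{\underline p}^{-1}),y(T,\underline T)\rangle^{-1}.$$

For fixed $\chi$-data, the embeddings of [LS] 2.6 are unique up to conjugation by the torus and are compatible with localization. Hence

(2) changing the pinning of $\hat G'$ (with torus $\hat T'$), or the other choices in $a_T$ and $b_T$, changes $y(T,\underline T)$ by the coboundary of an element coming from $\hat T_{sc}^{\hat\theta}\times\hat T_{sc}^{\hat\theta}$.

The global factor is defined as follows ([VI] 3.6–3.10). One embeds $\tilde G$ in a space $\tilde H$ with $H_{SC}=G_{SC}$ and $Z(H)$ connected. One extends $\mathbf G'$, its auxiliary data and its local factors to $\tilde H$. There one has an adelic pair $p^\natural$ whose torus $T$ is defined over $F$. The factor is $\prod_{v\in V}\Delta_v$, where the $\Delta_v$ for $v\notin V$ are the normalized ones and
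$$(3)\qquad \prod_v\Delta_v^\circ(p^\natural_v)=\langle x_{p^\natural},(\hat V_T,s\zeta_{ad})\rangle_{\mathbb A/F}^{-1}.$$

(4) If $\mathbf M'$ is relevant, the global factor of $\mathbf G'(s)$ restricts to that of $\mathbf M'$.

Indeed, the Levi subgroup of $H$ corresponding to $M$ has connected centre, so it serves to define the factor of $\mathbf M'$. Take $p^\natural$ in its Levi space, with a pinning adapted to $M$ and $\chi$-data trivial outside $M$. Then $\Delta_{II}$ and $\hat V_T$ are the same for $G$ and $M$. Modulo $\bar F$-points, the cochain $x_{p^\natural}$ for $G$ is the image of the one for $M$. So (3) is the same condition for both.

### 2.4 A rational base point

Let $\mathbf M'\in\mathcal E(M)$. Fix a maximal $F$-torus $T'_0$ of $M'$, with an identification admissible for $M'$ and global $\chi$-data trivial outside $M$. Fix $\epsilon\in\tilde T'_0(F)$, which may be singular. Write $\epsilon=\mu_0\mathbf e'$ and lift $\mu_0$ to $\nu_0\in T_0(\bar F)$. We apply 2.1 to
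$$\mathcal C_0=[T_{0,sc}\xrightarrow{1-\theta}(1-\theta)T_0],\qquad c=\big(du,\ z(\sigma)^{-1}\sigma_{T_0}(\nu_0)/\nu_0\big),\qquad y_0=(t_{T_0}\bmod\hat T',\ \zeta_{ad}).$$
These objects are global and independent of $s$. For $y_0$, the reason is that $b_{T_0}(w)g_w$ belongs to $\mathcal M'$, where it is determined modulo $\hat T'$ by its action on $\hat T'$.

**Lemma.** *If $c$ is a coboundary at $v$, there is a pair with $\delta\in\tilde T'_0(F_v)$.*

Proof. The hypothesis gives a cochain $t$ in $T_{0,sc}$ and a lift $\nu$ of $\mu_0$ such that
$$dt=du,\qquad (1-\theta)t(\sigma)=z(\sigma)^{-1}\sigma_{T_0}(\nu)/\nu.$$
By the first equation, $\nabla=t^{-1}n_{T_0}u$ is a cocycle in $G_{SC}$. The twisted action $\mathrm{ad}\,\nabla(\sigma)\circ\sigma$ restricts to $\sigma_{T_0}$ on $T^*$. By the second equation it fixes $\nu\mathbf e$. So this twist is a component of the local $K$-space, and $\nu\mathbf e$ corresponds to $\epsilon$. Translating by a generic element of $T_0(F_v)$ gives a pair. $\square$

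### 2.5 Comparison of two endoscopic data

Write $s=e^X$ with $X\in\mathfrak d_M$, and fix a lift $\zeta_{sc}$ of $\zeta_{ad}$. Lift $\epsilon$ to a rational point $\epsilon_1=\mu_{0,1}\mathbf e'_1$. Put $x_0=(1,(\mu_{0,1},\nu_0))$, a cochain in $\mathcal C_{T_0}$. To a pair $p$ with torus $T$ we attach
$$\mathfrak a(p)=\big(\mathcal C(T,T_0),\ (x_p,x_0^{-1}),\ y\big).$$
Here $y$ is $y(T,T_0)$ with its component in $\hat U$ replaced by $(e^X\zeta_{sc},\zeta_{sc})$. This replacement multiplies the component by the Galois-fixed element $(1,e^{-X})$, so $y$ is still a cocycle. It restricts to $y_0$. The formula for $dx_p$ gives $d(x_p,x_0^{-1})=c$. So $\mathfrak a(p)$ is a frame. The changes in 2.3(2) are coboundaries in $\hat{\mathcal Q}$, so they do not affect brackets.

For two pairs of the same datum we have
$$(1)\qquad [\mathfrak a(p):\mathfrak a(\underline p)]=\Delta^\circ(\underline p)/\Delta^\circ(p).$$
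To see this, amalgamate $\mathcal C(T,T_0)$ and $\mathcal C(\underline T,T_0)$ along all of $\mathcal C_{T_0}$, on which the two dual cocycles agree. Both $\mathcal C(T,\underline T)$ and the amalgam along $\mathcal C_0$ map to this complex. Their cocycles have the same image $(x_p,x_{\underline p}^{-1},1)$, and the dual cocycle pulls back to $y(T,\underline T)$. Now apply 2.3(1).

The construction and (1) apply equally to pairs of $\tilde H$, with the same $(\mathcal C_0,c,y_0)$. A pair of $\tilde G$ then has two frames, whose bracket is $1$ by 2.1(2).

Let now $s_1=e^{X_1}$ and $s_2=e^{X_2}$ define two relevant data, each with its own auxiliary data and its own $\tilde H$. By (1), the number
$$\kappa_v=\frac{\Delta^\circ_{2,v}(p_2)}{\Delta^\circ_{1,v}(p_1)}\,[\mathfrak a(p_2):\mathfrak a(p_1)]$$
does not depend on the pairs $p_1$ and $p_2$.

**Proposition.** *We have $\prod_v\kappa_v=1$.*

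Proof. Take $p_i=p_i^\natural$. The complexes and the dual cocycles are then global, so by (c) the product of the brackets is a pairing over $\mathbb A/F$. Modulo $\bar F$-points, the cochains $x_0$ vanish and each $x_{p_i^\natural}$ is a cocycle in $\mathcal C_{T_i}$. The pairing is therefore
$$\langle x_{p_2^\natural},(\hat V_{T_2},s_2\zeta_{ad})\rangle_{\mathbb A/F}\ \langle x_{p_1^\natural},(\hat V_{T_1},s_1\zeta_{ad})\rangle_{\mathbb A/F}^{-1}.$$
It cancels the other factors, by 2.3(3). $\square$

### 2.6 The local calculation

Keep this notation and put $X=X_2-X_1$. Fix a place $v$. Let $N'$ be the centralizer in $M'_v$ of the split part of $T'_0$, so that $\mathfrak d_N=\mathrm{Lie}(\hat T_{0,ad})^{\Gamma_v,\hat\theta}$. Suppose given a local Levi $J\supset N$ and a loop $\ell=(X_v,\rho)$ with
$$X-X_v\in\mathfrak d_J .$$

Lift $\rho\in(\hat T/\hat T')^{\Gamma_v}$ to $\hat T$. Conjugation by $\rho$ multiplies $s_1\zeta\hat\theta$ by $e^{X_v}$ modulo the centre. It also preserves the cosets $\hat T'b_{T_0}(w)g_w$. So it is an equivalence from $\mathbf J'(s_1)$ to $\mathbf J'(s_2)$, trivial on $\hat T'$. We use it to identify both spaces with one space $\tilde J'$, by an isomorphism that is the identity on $\tilde N'$. The systems $B^G$ agree, as they involve $s_i$ only through the values $N\hat\alpha(s_i\zeta)$ on roots of $\hat J$.

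Now $\mathbf J'$ has two sets of auxiliary data, with embeddings $\hat\xi_1$ and $\hat\xi_2\circ\mathrm{ad}\,\rho$. Let $\lambda^J$ be their gluing character.

**Proposition.** *For every pair $(\delta,\gamma)$ with $\delta\in\tilde J'(F_v)$,*
$$\Delta_{2,v}(\delta_2,\gamma)=\kappa_v\,\chi(\ell)^{-1}\,\lambda^J(\delta_{12}\epsilon_{12}^{-1})\,\Delta_{1,v}(\delta_1,\gamma).$$

Proof. Put $p_i=(\delta_i,\gamma)$. For both pairs use the same torus $T$, the same $a$-data, and the same $\chi$-data, trivial outside $J$. The two factors $\Delta_{II}$ are then equal. It remains to show that
$$(1)\qquad[\mathfrak a(p_2):\mathfrak a(p_1)]=\chi(\ell)\,\lambda^J(\delta_{12}\epsilon_{12}^{-1})^{-1}.$$
Form $\mathcal C(T,T_0)$ using the fibre product of the two auxiliary extensions. It carries a cochain $x$ that projects to the cochains of both frames. By the rules of 2.1, the bracket equals $\langle\bar x,y_2/y_1\rangle$, where the $y_i$ are pulled back to this complex.

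By 2.3(2), we may choose the pinnings of the $\hat G'(s_i)$. Take their Borel subgroups inside one $\hat\theta$-stable Borel subgroup of $\hat G$ for which $J$ is standard. Take their restrictions to the $\hat J'(s_i)$ to correspond under $\rho$. Then
$$g_{2,w}=m(w)\,\rho g_{1,w}\rho^{-1},\qquad m(w)\in Z(\hat J'),$$
and $\lambda^J$ is attached to $\varphi=(\varphi_1,\varphi_2^{-1}m)$.

A root belonging to only one of the $\hat G'(s_i)$ lies outside both $\hat J$ and $\hat M$. For $T$ and for $T_0$, its Galois orbit has constant sign and trivial $\chi$-datum, so it contributes nothing to the cochains $b$. Hence $b_{2,T}=\rho b_{1,T}\rho^{-1}$, and
$$t_{2,T}/t_{1,T}=m^{-1}\,w_T(\rho)/\rho .$$
The same holds for $T_0$, and in $\hat T_{sc}$ with lifts of $m$ and $\rho$. Therefore
$$y_2/y_1=\big((\varphi^{-1},\varphi^{-1},1),1\big)\cdot\Big(\Big(\frac{w_T(\rho)}{\rho},\frac{w_{T_0}(\rho)}{\rho},\frac{w_T(\rho_{sc})}{w_{T_0}(\rho_{sc})}\Big),\ (e^X,1)\Big).$$

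Put $\dot\rho=(\rho,\rho,1)$ and $\dot X=(X_v-X,X_v)$. The latter is Galois-fixed because $X_v-X\in\mathfrak d_J$. Writing $\rho$ as a central element times the image of $\rho_{sc}$, we see that the triple above is $w(\dot\rho)/\dot\rho$. We also see that
$$\partial\dot\rho=((1-\hat\theta)\rho_{sc},(1-\hat\theta)\rho_{sc})=(e^{X_v},e^{X_v})\quad\text{in }\hat U.$$
So the second factor is $d\dot\rho\cdot(1,e^{-\dot X})$, and it contributes $\chi(\ell)$.

By (a), the first factor contributes a Langlands pairing. Invert the second torus. The pairing becomes the value at $(\mu_{12},\mu_{0,12})$ of the character of $(J'_{12}\times J'_{12})/\mathrm{diag}\,\mathfrak Z$ attached to the central cocycle $(\varphi^{-1},\varphi,1)$. This character is trivial on the diagonal and equals $(\lambda^J)^{-1}$ on the first factor. Since $\mu_{12}\mu_{0,12}^{-1}=\delta_{12}\epsilon_{12}^{-1}$, we obtain (1). $\square$

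## 3. Weighted orbital integrals

### 3.1 Splitting

For $\mathbf M'\in\mathcal E(M)$ and a stable distribution $\delta=\otimes_v\delta_v$ on $\mathbf M'$, put
$$E(\delta,f)=\sum_{s\in D_M}S_{M'}^{G'(s)}(\delta,B^G,f^s),\qquad \Phi(L_V)=\sum_{s\in D_M}\prod_{v\in V}S_{M'_v}^{L'_v(s)}(\delta_v,B^G,f^s_v).$$

**Proposition.** *(i) We have $E(\delta,f)=\sum_{L_V\in\mathcal L}\Phi(L_V)$.*

*(ii) If $\mathbf M'$ is relevant and (H1) holds, then $E(\delta,f)=I_M^G(\mathrm{transfer}(\delta),f)$.*

Proof. For a quasi-split space with inner torsion, put $\Sigma_M^G=\sum_{L_V\in\mathcal L}\prod_vS_{M_v}^{L_v}$. Fix $s$ and consider the $L_V\in\mathcal L$ for which every $\mathbf L'_v(s)$ is elliptic. If $\mathbf G'(s)$ is elliptic, they index exactly the terms of $\Sigma_{M'}^{G'(s)}$. Otherwise there are none, since the image of $Z(\hat G'(s))^{\Gamma,0}$ would lie in the kernel of the isogeny. Thus
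$$(1)\qquad\sum_{L_V}\Phi(L_V)=\sum_{s\in D_M}\Sigma_{M'}^{G'(s)}(\delta,B^G,f^s).$$

Suppose $\mathbf M'$ relevant. By 2.3(4), we may normalize all local transfer factors by their restrictions to $\mathbf M'_v$. The $v$-th factor in $\Phi(L_V)$ then depends only on $s$ modulo $D_{L_v}$. Summing along the isogeny gives
$$\Phi(L_V)=\deg L_V\prod_{v\in V}\ \sum_{s\in D_{M^v}/D_{L_v}}S_{M'_v}^{L'_v(s)}(\delta_v,B^G,f_v^s).$$
By (H1) and 1.4(1), both sides of (1) equal $I_M^G(\mathrm{transfer}(\delta),f)$.

Apply this to a quasi-split space with inner torsion, with $\mathbf M'=\mathbf M$ and any $B$. In that case (H1) is the local definition 1.4(2). So $\Sigma$ satisfies the recursion that defines the global $S$, and $\Sigma=S$ by induction on the dimension. Now (1) gives both assertions. $\square$

### 3.2 Rationality of supports

**Lemma.** *If $SA^{M'}(\mathcal O')\ne0$, then $\mathcal O'$ contains an element of $\tilde M'(F)$.*

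Proof. This holds for $A^{M'}$. By induction in the definition of $SA^{M'}$, it suffices to transfer rational semisimple elements from the endoscopic spaces of $\tilde M'$. Such an element lies in a maximal twisted $F$-torus. The underlying torus embeds admissibly over $F$ in the quasi-split group $M'$ ([K] Corollary 2.2). The embedding extends to twisted tori, both being obtained by pushing out the same torsor under $Z(M')$. $\square$

### 3.3 The systems of functions $B$

**Lemma.** *Let $\tilde G$ be quasi-split with inner torsion, and let the values of $B$ be units outside $V$. Then $S_M^G(SA^M(\mathcal O),B,f)$ does not depend on $B$.*

Proof. We first show that $I_M^G(\gamma,B,f)$ is independent of $B$ for $\gamma\in\tilde M(F)$. It is the limit of $\sum_Lr_M^L(a,B)I_L^G(a\gamma,f)$ as $a\to1$ in $A_M(F_V)$. The numbers $r_M^L(a,B)$ come from the $(G,M)$-family $\exp\langle\Lambda,Y_P(a,B)\rangle$, where
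$$Y_P(a,B)=\tfrac12\sum_{v\in V}\sum_{\alpha>_P0}\log|\alpha(a_v)-\alpha(a_v)^{-1}|_v\ h(\alpha,B)$$
([II] 1.4–1.9). Here $\eta$ is the semisimple part of $\gamma$, and $\alpha$ runs over the restrictions to $Z(M_\eta)^0$ of the roots of $G_\eta$ divided by $B$. The vectors $h(\alpha,B)$ are defined recursively from orders of poles of rational maps, so they do not depend on $v$. Their sum along a half-line does not depend on $B$ ([II] 1.8(6)).

Write $\alpha=q_\alpha\alpha_0$, where $\alpha_0$ is the indivisible root for $B=1$ on the same half-line. The rational number $q_\alpha$ involves only values of $B$ and the primes $2$, $3$, $5$. It is thus a unit outside $V$, and $\sum_{v\in V}\log|q_\alpha|_v=0$. Replacing $\alpha$ by $\alpha_0$ in the logarithms therefore changes $Y_P$ by $o(1)$. Hence $Y_P(a,B)-Y_P(a,1)\to0$.

Let $k_M^R(a)$ be the numbers attached to this difference. They tend to $0$ for $R\neq M$, and $r_M^L(a,B)=\sum_Rk_M^R(a)r_R^L(a,1)$. Each sum $\sum_Lr_R^L(a,1)I_L^G(a\gamma,f)$ has a limit, by splitting and [II] 1.7(12). The first claim follows.

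The definition of $SA^M$ and Proposition 3.1(ii), which holds here for any $B$, give
$$I_M^G(A^M(\mathcal O),B,f)=\sum_{\mathbf M'}i(M,M')\sum_{\mathcal O'\mapsto\mathcal O}\sum_sS_{M'}^{G'(s)}(SA^{M'}(\mathcal O'),B,f^s).$$
The left side is independent of $B$. By induction, so is every term on the right with $G'(s)\ne G$. The remaining term is the one in the statement. $\square$

## 4. Proof of the theorem

### 4.1 Exchange of the sums

**Proposition.** *Let $\psi(\mathbf G',M')$ be invariant under conjugation by $\hat G$, and zero for non-elliptic $\mathbf G'$. Then*
$$\sum_{\mathbf G'\in\mathcal E(G)}i(G,G')\sum_{M'}\frac{\psi(\mathbf G',M')}{|W(M')|\,i_{M'}(G,G')}=\sum_M\frac1{|W(M)|}\sum_{\mathbf M'\in\mathcal E(M)}i(M,M')\sum_{s\in D_M}\psi(\mathbf G'(s),M').$$

Proof. For an algebraic group $A$ acting on a set $\mathcal X$, let $\int_{\mathcal X/A}\phi$ be the sum over orbits of $\phi(x)/\#A_x$. For an equivariant map $\mathcal X\to\mathcal Y$, counting orbits gives
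$$(1)\qquad\int_{\mathcal X/A}\phi=\sum_{y\in\mathcal Y/A}\frac1{\#A_y}\int_{\mathcal X_y/A_y^0}\phi .$$
Take $A=\hat G$. Let $\mathcal X$ consist of the data $\mathbf G'$ as above, with element taken modulo $Z(\hat G)$, each equipped with a Levi subgroup $\mathcal M'\subset\mathcal G'$. Put $\phi=\iota(G,G')\,i_{M'}(G,G')^{-1}\psi$.

First apply (1) to the map that forgets $\mathcal M'$. We have $\mathrm{Aut}(\mathbf G')^0=\hat G'Z(\hat G)^{\Gamma,0}$. In this group the stabilizer of $\mathcal M'$ has component group $W(M')$. We obtain the left side.

Next apply (1) twice, mapping first to $M$ and then to $\mathbf M'$. By 1.1(1), the last fibre is a torsor under the torus $\mathbb D=(Z(\hat M)/Z(\hat G))^\Gamma$. The group $\mathrm{Aut}(\mathbf M')^0=\hat M'Z(\hat M)^{\Gamma,0}$ acts on it through $1-\hat\theta$. Put
$$P=Z(\hat M)^{\Gamma,0}\cap Z(\hat G),\qquad P'=Z(\hat M')^{\Gamma,0}\cap Z(\hat G'),\qquad P''=Z(\hat M')^{\Gamma,0}\cap Z(\hat G).$$
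Since $\mathbb D^{\hat\theta}=D_M$ is connected, every stabilizer is $\hat M'P$. Its number of components is
$$n=\#P\cdot\#(Z(\hat G)^{\Gamma,0}\cap\hat T')/\#(P\cap\hat T').$$
The map $D_M\to\mathbb D/(1-\hat\theta)\mathbb D$ is an isogeny of degree $j(M)/j(G)$. So the integral over the fibre is $\frac{j(G)}{n\,j(M)}\sum_{s\in D_M}\phi$. It remains to check that
$$(2)\qquad j(G)\,\iota(G,G')=n\ i_{M'}(G,G')\ j(M)\,\iota(M,M').$$
This is the product of the four equalities
$$\frac{\tau(G)}{\tau(M)}=\#P,\qquad\frac{\tau(G')}{\tau(M')}=\#P',\qquad\#(Z(\hat M)^{\Gamma,0}\cap\hat T')=\frac{\#(P\cap\hat T')}{\#P''},\qquad i_{M'}(G,G')=\frac{\#P''}{\#P'}.$$
The first follows from 1.1(1), since $\pi_0(Z(\hat G)^\Gamma)\to\pi_0(Z(\hat M)^\Gamma)$ is onto with kernel $\pi_0(P)$. The second is the same statement for $G'$. For the third, the group $Z(\hat M)^{\Gamma,0}\cap\hat T'$ and its identity component $Z(\hat M')^{\Gamma,0}$ both map onto $D_M$, with kernels $P\cap\hat T'$ and $P''$. The fourth is the definition. $\square$

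### 4.2 A cancellation lemma

In 4.2 and 4.3, the datum $\mathbf M'$ is not relevant and $v_0$ is given by Lemma 1.1. We omit $B^G$ from the notation.

Take $T'_0$ and $\epsilon$ as in 2.4. Let $N'_{v_0}$ be the centralizer in $M'_{v_0}$ of the split part of $T'_0$, and put $N'_v=M'_v$ for the other $v\in V$. For each $v\in V$, let $J_v\supset N_v$ be a local Levi and $\beta_v$ a stable distribution on $N'_v$. We assume that $\beta_{v_0}$ is supported over the stable class of $\epsilon$. If $v_0$ is real, we assume that it is a regular stable orbital integral. Put
$$\phi(s)=\prod_{v\in V}S_{N'_v}^{J'_v(s)}(\beta_v,f_v^s).$$

**Lemma.** *Let $D_0\subset D_M$ be a closed subgroup whose Lie algebra maps bijectively onto $\prod_{v\in V}\mathfrak d_{N_v}/\mathfrak d_{J_v}$. The sum of $\phi$ over any coset of $D_0$ is zero.*

Proof. The sum is finite, by the ellipticity conditions. We may assume that some $\mathbf G'(s)$ is relevant, so that frames exist at $v_0$. By Lemma 2.4, the class of $c$ at $v_0$ is non-zero. Lemma 2.2 gives a loop $\ell=(X_0,\rho)$ with $\chi(\ell)\ne1$. By 2.2(2) we may take $X_0$ fixed by $\hat\theta$, that is, in $\mathfrak d_{N_{v_0}}$.

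Choose $X\in\mathrm{Lie}\,D_0$ with $X-X_0\in\mathfrak d_{J_{v_0}}$ and $X\in\mathfrak d_{J_v}$ for the other $v\in V$. It suffices to show that
$$(1)\qquad\phi(se^X)=\chi(\ell)^{-1}\phi(s).$$
We apply 2.6 to $s_1=s$ and $s_2=se^X$, with the loop $\ell$ at $v_0$ and the trivial loop elsewhere. The data $\mathbf J'_v(s_1)$ and $\mathbf J'_v(s_2)$ are equivalent. If one of them is non-elliptic or has no pair, both sides of (1) vanish. Otherwise both $\mathbf G'(s_i)$ are relevant.

For $v\notin V$, take $J=M$. Comparing Proposition 2.6 with $\Delta_{2,v}=\tilde\lambda_v\Delta_{1,v}$ gives $\kappa_v=\tilde\lambda_v(\epsilon_{12})$. By Proposition 2.5 and 1.2(1), it follows that $\prod_{v\in V}\kappa_v=\tilde\lambda_V(\epsilon_{12})$. Let $\tilde\lambda^J$ be the gluing function on $\prod_{v\in V}\tilde J'_v$ that agrees with $\tilde\lambda_V$ at $\epsilon_{12}$. Proposition 2.6, applied at the places of $V$, shows that the constant terms satisfy
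$$f^{s_2}=\chi(\ell)^{-1}\,\tilde\lambda^J f^{s_1}.$$

The distribution $\otimes_v\beta_v$ is glued by $\tilde\lambda_V$. So (1) follows if $\tilde\lambda^J=\tilde\lambda_V$ on its support. At $v\ne v_0$, the two functions transform by the same character of $M'_{12}(F_v)$. At $v_0$, their characters agree on $C_1\times C_2$ and are trivial on the image of $N'_{SC}(F_{v_0})$. That image contains the unipotent elements. It also contains the quotients $g^{-1}\mathrm{ad}_\epsilon(g)$ of the stable conjugates of $\epsilon$ by $\epsilon$. The two functions therefore agree on the support. $\square$

### 4.3 Vanishing of the non-relevant terms

**Proposition.** *Let $\delta$ be stable and supported over the stable class of a semisimple element $\eta\in\tilde M'(F)$. Then $E(\delta,f)=0$.*

Proof. We may take $\delta=\otimes_v\delta_v$. By Proposition 3.1(i), it suffices to fix $L_V\in\mathcal L$ and show that $\Phi(L_V)=0$. Write $L=L_{v_0}$.

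Let $M^{v_0}\subset R\subset L$, and let $t\in D_M$ be such that $\mathbf R'(t)$ is elliptic. Put $D_0=D_M\cap D_R$. The datum $\mathbf R'(s)$ is constant for $s\in tD_0$, and the gluing on $\mathbf M'$ extends uniquely to it. For $\tau$ stable on $\mathbf R'(t)$, put
$$\Phi_{R,t}(\tau)=\sum_{s\in tD_0}S_{R'(t)}^{L'(s)}(\tau,f^s_{v_0})\prod_{v\ne v_0}S_{M'_v}^{L'_v(s)}(\delta_v,f_v^s).$$
In particular $\Phi(L_V)=\Phi_{M^{v_0},1}(\delta_{v_0})$. We have

(1) $\Phi_{R,t}(\tau)=0$ if $\tau$ is induced from a distribution $\beta_{v_0}$ as in 4.2.

Indeed, 1.4(3) writes $\Phi_{R,t}(\tau)$ as a sum over the $J_{v_0}$ such that $\mathfrak d_R/\mathfrak d_L\to\mathfrak d_{N_{v_0}}/\mathfrak d_{J_{v_0}}$ is bijective. Non-elliptic terms are handled as in 3.1. Each summand is a sum of $\phi$ over $tD_0$, with $J_v=L_v$ for $v\ne v_0$. Since $L_V\in\mathcal L$, the Lie algebra of $D_0$ maps bijectively onto
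$$\mathfrak d_R/\mathfrak d_L\times\prod_{v\ne v_0}\mathfrak d_{M^v}/\mathfrak d_{L_v}.$$
So Lemma 4.2 applies and gives (1).

Suppose $v_0$ finite. Take $\epsilon=\eta$. By weak approximation in the Lie algebra, choose a maximal $F$-torus $T'_0$ of $M'_\eta$ that is elliptic in $M'_\eta$ at $v_0$. Then $N'_{v_0}\supset M'_\eta$. Every regular stable class near $\eta$ thus meets $\tilde N'_{v_0}$ near the stable class of $\eta$ in that space. So the constant term is injective on germs of stable orbital integrals. Dually, $\delta_{v_0}$ is induced from some $\beta_{v_0}$ as in 4.2, and (1) gives $\Phi(L_V)=0$.

Suppose $v_0$ real. Apply 1.4(5) in each $L'(s)$, with the same $Y$. A change of auxiliary data multiplies all the $\delta_n^{R'}$ by one scalar, the value of the gluing character at a lift of $\exp(Y/n)$. This scalar tends to $1$, so we may rescale the $\delta_n^{R'}$ to be compatible with gluing. Then
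$$\Phi(L_V)=\lim_{n\to\infty}\sum_R\ \sum_{t\in D_M/(D_M\cap D_R)}\Phi_{R,t}(\delta_n^{R'(t)}).$$
Fix $R$, $t$ and $n$. By 1.4(4), there is a function $h$ on $\tilde R'(t)$ with $\Phi_{R,t}(\tau)=\tau(h)$, both for $\tau=\delta_n^{R'(t)}$ and for the regular stable orbital integrals near its support. By (1), those integrals of $h$ vanish at the regular points of $\tilde M'(F)$. Such points are dense in $\tilde M'(F_{v_0})$, by real approximation ([S] Corollary 3.5). So the constant term of $h$ along $M'$ has vanishing stable orbital integrals near the support. Since $\delta_n^{R'(t)}$ is induced from a stable distribution on $M'$, it annihilates $h$. Every term of the limit is therefore zero. $\square$

### 4.4 End of the proof

Expand the right side of Theorem 1.5 by 1.5(2). The sum may be extended to all of $\mathcal E(G)$, since transfers to non-relevant data vanish. The values of $B^G$ are units outside $V_{ram}$, so Lemma 3.3 lets us insert $B^G$ in every term. By (H2) and transport of structure, the function
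$$\psi(\mathbf G',M')=\sum_{\mathcal O'}S_{M'}^{G'}(SA^{M'}(\mathcal O'),B^G,f^{\mathbf G'})$$
is well defined and invariant under $\hat G$. Proposition 4.1 turns the right side into
$$\sum_M|W(M)|^{-1}\sum_{\mathbf M'\in\mathcal E(M)}i(M,M')\sum_{\mathcal O'}E(SA^{M'}(\mathcal O'),f).$$
The non-relevant $\mathbf M'$ contribute zero, by Lemma 3.2 and Proposition 4.3. For the others, Proposition 3.1(ii) replaces $E(SA^{M'}(\mathcal O'),f)$ by $I_M^G(\mathrm{transfer}(SA^{M'}(\mathcal O')),f)$. Summing over $\mathbf M'$ and $\mathcal O'$ with (H3) gives
$$\sum_M|W(M)|^{-1}\sum_{\mathcal O}I_M^G(A^M(\mathcal O),f),$$
where $M$ now runs over the classes of Levi spaces. By 1.5(1), this is $I^G_{geom}(f,\omega)$. $\square$

**Bibliography**

[A1] J. Arthur: *A stable trace formula I. General expansions*, J. Inst. Math. Jussieu 1 (2002), 175–277.

[A2] J. Arthur: *The invariant trace formula I, II*, J. Amer. Math. Soc. 1 (1988), 323–383 and 501–554.

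[A3] J. Arthur: *On the transfer of distributions: weighted orbital integrals*, Duke Math. J. 99 (1999), 209–283.

[A4] J. Arthur: *Endoscopic L-functions and a combinatorial identity*, Canad. J. Math. 51 (1999), 1135–1148.

[CL] P.-H. Chaudouard, G. Laumon: *Le lemme fondamental pondéré II. Énoncés cohomologiques*, Ann. of Math. 176 (2012); arXiv:0912.4512.

[HD] C. Halleck-Dubé: *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[Ha] G. Harder: *Bericht über neuere Resultate der Galoiskohomologie halbeinfacher Gruppen*, Jahresber. Deutsch. Math.-Verein. 70 (1968), 182–216.

[Ka] T. Kaletha: *Global rigid inner forms and multiplicities of discrete automorphic representations*, Invent. Math. 213 (2018); arXiv:1501.01667.

[K] R. Kottwitz: *Rational conjugacy classes in reductive groups*, Duke Math. J. 49 (1982), 785–806.

[KS] R. Kottwitz, D. Shelstad: *Foundations of twisted endoscopy*, Astérisque 255 (1999).

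[KS2] R. Kottwitz, D. Shelstad: *On splitting invariants and sign conventions in endoscopic transfer*, preprint, 2012.

[Lab] J.-P. Labesse: *Cohomologie, stabilisation et changement de base*, Astérisque 257 (1999).

[LS] R. P. Langlands, D. Shelstad: *On the definition of transfer factors*, Math. Ann. 278 (1987), 219–271.

[S] J.-J. Sansuc: *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981), 12–80.

[I], [II], [III], [V] J.-L. Waldspurger: *Stabilisation de la formule des traces tordue I, II, III, V*, arXiv:1401.4569, 1401.7127, 1402.2753, 1404.2402.

[VI] C. Moeglin, J.-L. Waldspurger: *Stabilisation de la formule des traces tordue VI: la partie géométrique de cette formule*, arXiv:1406.2257.

The last five articles are published as chapters of C. Moeglin, J.-L. Waldspurger, *Stabilisation de la formule des traces tordue*, Progress in Mathematics 316–317, Birkhäuser, 2016. Paragraph numbers refer to the arXiv versions.
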